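\documentclass{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\im}{\mathrm{Im}\,}
\begin{document}

\title{Tilted Lattice Correlators for Semileptonic $B$ Decays}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Summing the $B$ meson operator of a Euclidean three-point function over a tilted slice gives the $B\to\pi$ form factors at complex $q^2$. This is proved from locality, with an explicit excited-state gap, and extended beyond the half-plane reached by the existing complex-momentum method. For pion energies up to 1 GeV and data of accuracy $\epsilon$, no extrapolation from real $q^2$ based on analyticity and unitarity has a worst-case error at $q^2=0$ of smaller order than $\epsilon^{0.423}$. Tilts of up to $60^\circ$ give $O(\epsilon^{0.596})$ with the same pion energy.
\end{abstract}

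\section{Introduction}

Tests of the CKM matrix need $|V_{ub}|$, and its cleanest exclusive determination combines the measured $B\to\pi l\nu$ rate with form factors from lattice QCD. Lattice data at the physical $b$ mass are precise only for pion energies below about 1 GeV, or $q^2\gtrsim17\ \mathrm{GeV}^2$, whereas the decay extends down to $q^2=0$.

The first unquenched calculations, reviewed by Gray \cite{Gray}, crossed this gap with the Becirevic--Kaidalov model \cite{BK} and looked to moving NRQCD \cite{FL} to close it. The model has since been replaced by the $z$ expansion \cite{BGL,BCL}, the dispersive matrix \cite{DM} and Bayesian fits constrained by unitarity \cite{FJT}; see \cite{FLAG,MILC15} for results. Simulations with lighter heavy quarks reach low $q^2$, but there they need an extrapolation in the mass \cite{MILC26}. All of these analyses use data at real $q^2$.

Hansen and Kanwar \cite{HK} recently showed that a Laplace transform of a position-space correlator gives form factors at complex momentum transfer. Their construction, developed for the pion form factor, covers the half-plane bounded by the nearest pole or threshold. For $B\to\pi$ that would be $\re q^2<M_{B^*}^2$. They suggested that such data might help the $z$ expansion and left this open. In related work, Ji, Liu and Su \cite{JLS} expressed the long-distance tails of spacelike correlators through heavy-light form factors at imaginary momentum.

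This paper takes the idea of complex momenta from \cite{HK} and adds three results.
\begin{itemize}
\item An estimator without growing weights or twisted boundary conditions is shown to be dominated by the $B$ meson, with an explicit gap (Theorem 1a).
\item A linear filter extends its reach beyond the half-plane, up to any angle short of the cut (Theorem 1b).
\item The resulting data are shown to extrapolate to $q^2=0$ with a better power of the data error than any analysis of real data can attain from analyticity and unitarity (Theorem 2).
\end{itemize}
The results are analytic. No simulation is reported, and hence no new value of $|V_{ub}|$.

\section{Lattice QCD and Locality}

Write $M=M_B$, $m=m_\pi$ and $M_*=M_{B^*}$, with values $5.280$, $0.140$ and $5.325$ GeV. Let $V^\mu$ be the $b\to u$ current and $\phi$ a local pseudoscalar field with $Z=\langle B|\phi(0)|0\rangle\neq0$. The matrix element is
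\begin{equation}
F^\mu(v)\equiv\langle\pi(p)|V^\mu|B(Mv)\rangle=f_+(q^2)\,(Mv+p)^\mu+f_-(q^2)\,q^\mu ,
\label{eq:F}
\end{equation}
where $q=Mv-p$ and $f_0=f_++q^2f_-/(M^2-m^2)$. The pion energy in the $B$ rest frame is $E_\pi=v\cdot p$, so that $q^2=M^2+m^2-2ME_\pi$.

The proofs concern continuum QCD in infinite volume and rest on three standard assumptions.
\begin{enumerate}
\item Gauge-invariant fields obey the Wightman axioms.
\item The field $\phi$ creates only the $B$ below the threshold $M_1=M_*+m$, and $V^\mu$ creates nothing lighter than the $B^*$.
\item As in every $z$ expansion, $f_\pm$ are analytic apart from the $B^*$ pole and the cut $q^2\ge(M+m)^2$. The cut is $E_\pi\le-m$, and the pole also lies at negative $E_\pi$.
\end{enumerate}

Put the current at the origin and $\phi$ at the Euclidean point $y$. Give the pion a real momentum $p=(E,\vec p\,)$ with $E<M-m$. When the pion sink is taken to large time and its propagation is divided out, the three-point function becomes
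\begin{equation}
\Psi(y)=\langle\pi(p)|\,T\,V^\mu(0)\,\phi(y)|0\rangle .
\end{equation}
Let $\Psi_j$ be the same function with $\phi$ replaced by $j=(\Box+M^2)\phi$, which does not create the $B$.

Locality enters through the Jost--Lehmann--Dyson theorem \cite{JLD}. Take $X=\phi$ or $j$, with lowest mass $m_X=M$ or $M_1$. The commutator
\[
\langle\pi(p)|[V^\mu(0),X(y)]|0\rangle=\int d^4k\,e^{ik\cdot y}\,\tilde C_X(k)
\]
vanishes at spacelike Minkowski $y$. Its first term has $k$ forward with $k^2\ge m_X^2$. Its second has $p-k$ forward with $(p-k)^2\ge M_*^2$. The theorem states that
\[
\tilde C_X(k)=(2\pi)^{-3}\big\langle\sigma_X,\ \mathrm{sgn}(k_0-u_0)\,\delta\big((k-u)^2-\lambda^2\big)\big\rangle .
\]
Here $\sigma_X(u,\lambda)$ is a tempered distribution, supported where $u$ and $p-u$ lie in the closed forward cone and
\[
\lambda\ge\max\big\{m_X-\sqrt{u^2},\ M_*-\sqrt{(p-u)^2}\big\}.
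\]
Set $\mu=\sqrt{u^2}$ and $p_-=E-|\vec p\,|$, and let $u_\parallel$ be the component of $\vec u$ along $\vec p$. On the support,
\begin{equation}
\mu\le m,\qquad \mu\le u_0\le E,\qquad u_0-u_\parallel\le p_-,\qquad \lambda\ge m_X-\mu .
\label{eq:supp}
\end{equation}

The two terms of the commutator have disjoint supports in $k$, so each corresponds to one sheet of the hyperboloids. Continuing them to Euclidean time gives, for either sign of $y_4$,
\begin{equation}
\Psi(y)=\big\langle\sigma_\phi,\ e^{u_0y_4-i\vec u\cdot\vec y}\,D_\lambda(y)\big\rangle ,\qquad
D_\lambda(y)=\frac{\lambda K_1(\lambda|y|)}{4\pi^2|y|},
\label{eq:rep}
\end{equation}
and likewise for $\Psi_j$.

A tempered distribution is bounded by finitely many polynomially weighted derivatives of the test function, taken on an arbitrarily small neighborhood of its support. An exponential bound that holds on the support therefore holds for the pairing, with an arbitrarily small loss in the exponent. For example, for any $\nu>0$ and large $|y|$,
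\begin{equation}
|\Psi(y)|\le C_\nu\exp\big[-(M-m-\nu)|y|+E\max(y_4,0)\big].
\label{eq:point}
\end{equation}

\section{Heavy Mesons on Tilted Slices}

Conventionally $\phi$ is summed over a time slice. Instead, take the Euclidean unit vector with $n_4=\cos\theta$ and $\vec n=\hat n\sin\theta$, and define for $R>0$
\begin{equation}
S(R)=\int_{n\cdot y=-R}d^3y\ \Psi(y).
\end{equation}
The integral converges by Eq.~(\ref{eq:point}). The tilt is associated with the complex four-velocity
\begin{equation}
v=(\cos\theta,\ i\hat n\sin\theta),\qquad v^2=1,\qquad E_\pi=E\cos\theta-i\,\hat n\cdot\vec p\,\sin\theta .
\end{equation}
For $\hat n=-\hat p$ and $E=m\cosh\eta$ this reads
\begin{equation}
E_\pi=m\cosh(\eta+i\theta).
\label{eq:rap}
\end{equation}
The tilt thus adds an imaginary part to the rapidity, while the simulated pion momentum stays real and unchanged. Below, $F^\mu(v)$ means the right side of Eq.~(\ref{eq:F}) at this complex $v$.

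\begin{theorem}
Let $0\le\theta<\pi$.

(a) Suppose that $c\equiv\cos\theta-E\sin^2\theta/(2M_*-E)$ is positive, and put
\begin{equation}
\delta=M_1-M-\min\Big\{m,\ \frac{p_-}{2c}\Big\}>0 .
\label{eq:gap}
\end{equation}
Then for every $\hat n$ and every $\delta'<\delta$,
\[
2Me^{MR}S(R)=ZF^\mu(v)+O(e^{-\delta'R})\qquad(R\to\infty).
\]

(b) Suppose instead that $\hat n=-\hat p$ and $3p_-<M_1-M$. Let $\mathcal T$ shift $R$ by a sufficiently small step $h>0$. There is a polynomial $P$, depending only on the masses, $E$, $\theta$ and $h$, such that for fixed $R>0$
\[
2Me^{MR}\,P(\mathcal T)^NS(R)=ZF^\mu(v)+O(2^{-N})\qquad(N\to\infty).
\]
\end{theorem}

\noindent\textit{Proof. Step 1: the sum over the slice.}
Write the exponent in Eq.~(\ref{eq:rep}) as a Euclidean product $w\cdot y$, with $w_4=u_0$ and $\vec w=-i\vec u$. Then $w\cdot n=u\cdot v$. The part of $w$ orthogonal to $n$ satisfies $w_\perp^2=u^2-(u\cdot v)^2$ and $|\re w_\perp|=u_0\sin\theta<\lambda$.

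For imaginary $w_\perp$, the integral of $e^{w_\perp\cdot y}D_\lambda(y)$ over the slice is $e^{-R\Omega}/2\Omega$, with $\Omega^2=\lambda^2-w_\perp^2$. By analyticity this remains true for $|\re w_\perp|<\lambda$. Hence
\begin{equation}
S(R)=\Big\langle\sigma_\phi,\frac{e^{-R\Gamma}}{2\Omega}\Big\rangle,\qquad
\Gamma=u\cdot v+\Omega,\qquad \Omega=\sqrt{\lambda^2-\mu^2+(u\cdot v)^2},
\label{eq:S}
\end{equation}
and
\begin{equation}
(\re\Omega)^2\ge\re\Omega^2\ge\lambda^2-u_0^2\sin^2\theta>0 .
\label{eq:Om}
\end{equation}
The same formula with $\sigma_j$ gives the sum $S_j$ of $\Psi_j$.

\medskip\noindent\textit{Step 2: the exponents in $S_j$.}
Work on the set (\ref{eq:supp}) with $m_X=M_1$, where $\lambda\ge M_*$.

In case (a), use Eq.~(\ref{eq:Om}) and the inequality $\sqrt{\lambda^2-x^2}\ge\lambda-x^2/(2\lambda-x)$ with $x=u_0\sin\theta\le E$. This gives
\[
\re\Gamma\ge\lambda+cu_0\ge M_1-\mu+cu_0 .
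\]
The last expression is at least $M_1-m$. Furthermore
\[
\mu^2\le(u_0+u_\parallel)(u_0-u_\parallel)\le2u_0p_- ,
\]
so it is also at least $M_1-\mu+c\mu^2/2p_-\ge M_1-p_-/2c$. Therefore $\re\Gamma\ge M+\delta$. The same bound holds for all smaller tilts, since they have larger $c$.

In case (b) we show that $\Gamma\notin(-\infty,M]$ for any tilt below $\pi$. At $\theta=0$ we have $\Gamma\ge\mu+\lambda\ge M_1$. For $0<\theta<\pi$, suppose that $\Gamma$ is real. Squaring $\Gamma-u\cdot v=\Omega$ gives
\[
\Gamma^2-2\Gamma\,u\cdot v+\mu^2=\lambda^2 .
\]
Since $\lambda>\mu$, this forces $\Gamma\ne0$, and so $u\cdot v$ is real. Then $u_\parallel=0$, and Eq.~(\ref{eq:supp}) gives $\mu\le u_0\le p_-$. It follows that
\[
\Gamma\ge-u_0+\lambda-\mu\ge M_1-3p_->M .
\]

\medskip\noindent\textit{Step 3: the $B$ meson term.}
In both cases $\Gamma^2\neq M^2$ along the whole arc of tilts from $0$ to $\theta$. We may therefore define
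\begin{equation}
Q(R)=\Big\langle\sigma_j,\ \frac{e^{-R\Gamma}}{2\Omega\,(M^2-\Gamma^2)}\Big\rangle .
\label{eq:Q}
\end{equation}
The variable $u$ ranges over a compact set and $\Gamma-\lambda$ is bounded. Eqs.~(\ref{eq:S}) and (\ref{eq:Q}) thus define holomorphic functions of $v$ on a connected neighborhood of the arc in the complex quadric $v^2=1$. The function $F^\mu(v)$ is holomorphic there too. Indeed $\re E_\pi>0$ along the arc in case (a), and $\im E_\pi\ne0$ for nonzero tilt in case (b).

For real $v$ near $(1,\vec 0\,)$, Eq.~(\ref{eq:S}) is the ordinary zero-momentum correlator in the rest frame of $v$. It equals $ZF^\mu e^{-MR}/2M$ plus a continuum term with energies of at least $M_1$. That term and $Q$ both solve $(M^2-\partial_R^2)Y=S_j$, and both decay faster than $e^{-MR}$. They are therefore equal, which gives
\begin{equation}
S(R)=\frac{ZF^\mu(v)}{2M}\,e^{-MR}+Q(R).
\label{eq:split}
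\end{equation}
By the identity theorem, Eq.~(\ref{eq:split}) extends from real $v$ to the whole neighborhood. Part (a) now follows from Step 2.

\medskip\noindent\textit{Step 4: the filter.}
Let $\Sigma$ be the set of values of $\Gamma$ considered in Step 2, at the tilt $\theta$. Its imaginary part is bounded, so choose $h$ with $h|\im\Gamma|<\pi$ on $\Sigma$. The set
\[
K=\{te^{-h\Gamma}:\ \Gamma\in\Sigma,\ 0\le t\le1\}
\]
is compact and star-shaped, so its complement is connected. By Step 2 it does not contain $e^{-hM}$.

Runge's theorem provides a polynomial with $P(e^{-hM})=1$ and $|P|<1/2$ on $K$. The operator $P(\mathcal T)^N$ leaves the first term of Eq.~(\ref{eq:split}) unchanged. It multiplies the test function in Eq.~(\ref{eq:Q}) by $P(e^{-h\Gamma})^N$. Derivatives of this factor produce only powers of $N$, which the strict inequality absorbs. \hfill$\Box$

\medskip
Part (a) does not follow from ordering the continued energies of states of fixed mass, because the amplitudes of excited states have singularities in $q^2$ of their own. An example is the $B^*\pi$ state whose pion travels directly to the sink, a known contaminant at $\theta=0$ \cite{BBS}. It corresponds to $u=p$ and $\lambda=M_*$, with exponent $E_\pi+(M_*^2+E_\pi^2-m^2)^{1/2}$. The real part of this exponent drops below $M_1$, and then below $M$, as the tilt grows. Theorem 1 accounts for all such terms.

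The condition in (b) holds for $E\ge0.19$ GeV. Eq.~(\ref{eq:rap}) then covers every point off the cut between the ellipses with foci $\pm m$ and semi-major axes $0.19$ GeV and $M-m$. A 1 GeV pion reaches $\re q^2\approx38\ \mathrm{GeV}^2$, while the half-plane ends at $28.4\ \mathrm{GeV}^2$. The filter may amplify noise considerably, and the main comparison below uses only part (a).

\section{Semileptonic Decays}

Let $f$ be $f_+$ or $f_0$, and let $E_0=m\cosh\eta_0$ be the highest simulated pion energy. Define
\[
s=\sqrt{E_\pi+m},\qquad s_0=\sqrt{E_0+m},\qquad z=\frac{s-s_0}{s+s_0}.
\]
Multiplying $f$ by the known outer function and pole factor gives a function $g$ that obeys the unitarity bound \cite{BGL}
\begin{equation}
g(z)=\sum_{k\ge0}a_kz^k,\qquad a_k\ \mbox{real},\qquad \|g\|^2=\sum_k a_k^2\le1 .
\label{eq:BGL}
\end{equation}
Data have \emph{accuracy} $\epsilon\le1$ if they differ from $g$ by at most $\epsilon$ in modulus. The \emph{error} of a method is its largest possible error in $g$ at $q^2=0$, over all $g$ obeying Eq.~(\ref{eq:BGL}) and all such data. Errors in $f(0)$ differ from these by one fixed factor.

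The point $q^2=0$ has rapidity $\eta_*=\ln(M/m)$, and $s=s_*$ there. Assume $0<\eta_0<\eta_*$ and put $\Delta\eta=\eta_*-\eta_0$. For real data, define $\bar s=(s_0\sqrt{2m})^{1/2}$ and
\[
r_R=\frac{s_0-\bar s}{s_0+\bar s},\quad
\rho_R=\frac{s_*-\bar s}{s_*+\bar s},\quad
\beta_R=\mathrm{arcosh}\frac{\rho_R}{r_R},\quad
\gamma_R=\mathrm{arsinh}\frac1{r_R}.
\]
For tilts up to $\theta_0<\pi$, define
\[
r=\tan\frac{\theta_0}4,\quad
\rho=\tanh\frac{\Delta\eta}4,\quad
\beta=\mathrm{arsinh}\frac{\rho}{r},\quad
\gamma=\mathrm{arcosh}\frac1r .
\]

Power laws for noisy analytic continuation are classical, as is the use of Chebyshev polynomials and the two-constants theorem to derive them \cite{cont}. Here these tools are applied to the two sets of data that can be obtained from the same pions.

\begin{theorem}
(i) Any method that uses data on the real interval $m\le E_\pi\le E_0$ has, for every integer $N\ge0$,
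\begin{equation}
\mathrm{error}\ \ge\ \min\Big\{\epsilon,\ \frac1{\cosh N\gamma_R}\Big\}\cosh N\beta_R .
\label{eq:low}
\end{equation}
In particular its error is at least $\frac12e^{-\beta_R}\epsilon^{\omega_R}$, where $\omega_R=1-\beta_R/\gamma_R$.

(ii) Let $\varphi_k=(2k-1)\pi/2N$ for $k=1,\dots,N$. Take data at $E_\pi=m\cosh(\eta_0+i\theta_k)$, where $\tan(\theta_k/4)=r\cos\varphi_k$. Polynomial interpolation in the variable $x$ of Eq.~(\ref{eq:x}) has
\begin{equation}
\mathrm{error}\ \le\ \Big[\Lambda_N\,\epsilon+\frac{1}{\sqrt{1-\rho^2}\,\sinh N\gamma}\Big]\cosh N\beta ,
\label{eq:up}
\end{equation}
where
\[
\Lambda_N=\frac1N\sum_{k=1}^N\frac{\sin\varphi_k}{\sqrt{\rho^2/r^2+\cos^2\varphi_k}}\le\frac r\rho .
\]
For suitable $N$ the error is $O(\epsilon^{\omega_T})$, where $\omega_T=1-\beta/\gamma$.

(iii) Take data on the whole arc $E_\pi=m\cosh(\eta_0+i\theta)$, $|\theta|\le\theta_0$. Any fit that obeys Eq.~(\ref{eq:BGL}) and stays within $\epsilon$ of the data has error at most $2\sqrt5\,\epsilon^{\omega_A}/\sqrt{1-\rho^2}$, where
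\[
\omega_A=\frac2\pi\arctan\frac{\sin(\theta_0/2)}{\sinh(\Delta\eta/2)} .
\]
\end{theorem}

\noindent\textit{Proof. (i)}
The variable $z'=(s-\bar s)/(s+\bar s)$ is related to $z$ by an automorphism of the unit disc. It maps the data interval to $[-r_R,r_R]$, and it maps $q^2=0$ to $\rho_R$. Let $T_N$ be the Chebyshev polynomial, so that $T_N(\cosh\xi)=\cosh N\xi$. We use
\begin{equation}
\sinh|\re\xi|\le|\cosh\xi|\le\cosh\re\xi .
\label{eq:ch}
\end{equation}
It shows that $|T_N(z'/r_R)|\le\cosh N\gamma_R$ on the unit circle. On the data interval, $|T_N(z'/r_R)|\le1$.

Let $A$ be the minimum in Eq.~(\ref{eq:low}). Both functions $\pm A\,T_N(z'/r_R)$ obey Eq.~(\ref{eq:BGL}), and both are compatible with vanishing data. At $q^2=0$ they equal $\pm A\cosh N\beta_R$, so any estimate misses one of them by at least $A\cosh N\beta_R$. The choice $N=\lfloor\ln(1/\epsilon)/\gamma_R\rfloor$ gives $A=\epsilon$ and the stated power.

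\medskip\noindent\textit{(ii)}
Write $E_\pi=m\cosh\zeta$ with $|\im\zeta|<\pi$, and map this strip to the unit disc by
\begin{equation}
x=\tanh\frac{\zeta-\eta_0}{4}.
\label{eq:x}
\end{equation}
Since $s=\sqrt{2m}\cosh(\zeta/2)$,
\[
z=\tanh\frac{\zeta-\eta_0}4\,\tanh\frac{\zeta+\eta_0}4=x\,\frac{x+\tau}{1+\tau x},\qquad \tau=\tanh\frac{\eta_0}2 .
\]
This function vanishes at $x=0$ and has modulus one on $|x|=1$. Its powers are therefore orthonormal on that circle, and $G(x)=g(z(x))$ has $\|G\|=\|g\|\le1$.

The data lie at $x_k=ir\cos\varphi_k$, the zeros of $W(x)=T_N(x/ir)$. The target is $x=\rho$. Eq.~(\ref{eq:ch}) gives $|W(\rho)|\le\cosh N\beta$, and $|W|\ge\sinh N\gamma$ on the unit circle. With exact data the interpolation error is
\[
\frac1{2\pi i}\oint_{|x|=1}\frac{W(\rho)}{W(x)}\,\frac{G(x)}{x-\rho}\,dx .
\]
The Cauchy--Schwarz inequality bounds it by the second term of Eq.~(\ref{eq:up}).

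Since $|T_N'(\cos\varphi_k)|=N/\sin\varphi_k$, the $k$th Lagrange weight at $x=\rho$ has modulus
\[
\frac{|W(\rho)|\sin\varphi_k}{N\sqrt{\rho^2/r^2+\cos^2\varphi_k}} .
\]
Summing these weights gives the first term. The stated power follows by taking $N=\lfloor\ln(1/\epsilon)/\gamma\rfloor+1$.

\medskip\noindent\textit{(iii)}
Let $H(x)$ be the difference between the fit and the true function. Then $\|H\|\le2$, and $|H|\le2\epsilon$ on the arc. Let $U$ be the outer function with boundary modulus $\max(1,|H|)$. It satisfies $|U|\ge1$, $|H/U|\le1$ and $\|U\|^2\le5$, so that $|U(\rho)|\le\sqrt{5/(1-\rho^2)}$.

The map $\sinh[(\zeta-\eta_0)/2]$ takes the half-strip $\re\zeta>\eta_0$ onto the right half-plane. It sends the arc to the boundary segment with ends $\pm i\sin(\theta_0/2)$, and the target to $\sinh(\Delta\eta/2)$. The harmonic measure of that segment at the target is $\omega_A$. The two-constants theorem then gives $|H/U|\le(2\epsilon)^{\omega_A}$ at $x=\rho$. \hfill$\Box$

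\medskip
The obstruction in (i) is not special to vanishing data. The same two functions, multiplied by $1-\|g\|$, can be added to any $g$ that does not saturate the bound. Imposing $f_+(0)=f_0(0)$ changes only the constant, because both form factors can be perturbed in the required proportion.

\section{$B\to\pi l\nu$ Results}

Take $E_0=1$ GeV, which corresponds to $q^2=17.3\ \mathrm{GeV}^2$. Then $p_-=9.85$ MeV, $\Delta\eta=0.9757$ and $\rho=0.2392$. For real data,
\[
r_R=0.17372,\quad \rho_R=0.37868,\quad \beta_R=1.4151,\quad \gamma_R=2.4509,
\]
so that $\omega_R=0.4226$. For $\theta_0=60^\circ$,
\[
r=0.26795,\qquad\beta=0.8034,\qquad\gamma=1.9917,
\]
so that $\omega_T=0.5966$. Table~\ref{tab:exp} shows that this gain costs little in excited-state suppression. Part (iii) gives the exponent $0.66$ at $\theta_0=120^\circ$, rising to $0.70$ as the arc approaches the cut. Those angles need the filter of Theorem 1b.

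\begin{table}[t]
\centering
\begin{tabular}{lcc}
\hline
Data & Error exponent & Gap (MeV)\\
\hline
Real $q^2$, any method & $\le0.423$ & $185$\\
Tilts up to $45^\circ$ & $\ge0.557$ & $\ge177$\\
Tilts up to $60^\circ$ & $\ge0.596$ & $\ge173$\\
Tilts up to $75^\circ$ & $\ge0.623$ & $\ge154$\\
\hline
\end{tabular}
\caption{Exponent of the error at $q^2=0$, and gap to the excited states in the $B$ channel, for $E_0=1$ GeV.}
\label{tab:exp}
\end{table}

Real data would have to extend much further to compete: at $E_0=1.7$ GeV, $\omega_R$ is still only $0.595$.

The improvement is already present at realistic accuracy. In the lattice region $|g|$ is a few times $10^{-2}$, so $\epsilon=10^{-3}$ corresponds to errors of a few percent. Table~\ref{tab:err} evaluates Eqs.~(\ref{eq:low}) and (\ref{eq:up}), using $\Lambda_4=0.6245$, $\Lambda_5=0.6216$ and $\Lambda_6=0.6190$. Negative angles follow by complex conjugation, so the first row needs only two tilts, $23.4^\circ$ and $55.6^\circ$, at a single pion momentum.

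\begin{table}[t]
\centering
\begin{tabular}{cccc}
\hline
$\epsilon$ & Real data, any method & Tilts up to $60^\circ$ & Gain\\
\hline
$10^{-3}$ & $\ge0.0348\ \ (N=3)$ & $\le0.0167\ \ (N=4)$ & $>2.0$\\
$10^{-4}$ & $\ge0.0143\ \ (N=4)$ & $\le0.00444\ \ (N=5)$ & $>3.2$\\
$10^{-5}$ & $\ge0.00563\ \ (N=5)$ & $\le0.00121\ \ (N=6)$ & $>4.6$\\
\hline
\end{tabular}
\caption{Worst-case error in $g$ at $q^2=0$ for $E_0=1$ GeV. The gain factor is the same for $f_+(0)$ and $f_0(0)$.}
\label{tab:err}
\end{table}

If the current is placed at a point source, the quark propagators used for the time-slice sum already give $\Psi(y)$ at every $y$. The $60^\circ$ slices include the lattice planes $y_1+y_2+y_3+y_4=\mathrm{const}$. For a general direction, averaging $S(R)$ over $R$ with a smooth weight turns the slice into an ordinary four-dimensional sum.

Only a small part of each slice is needed. Let $\theta\le60^\circ$ and $E\le1$ GeV, and keep the ball $|y_\perp|\le R\tan30^\circ$, which has $y_4\le0$. Outside this ball the bound (\ref{eq:point}) decreases with $|y_\perp|$, because $(M-m)\sin30^\circ>E$. Now $(M-m)/\cos30^\circ$ exceeds $M$ by more than $0.65$ GeV. The discarded part is therefore suppressed relative to the signal by $O(e^{-0.65\,\mathrm{GeV}\times R})$, well below the bound on excited states.

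Theorem 2 compares data of equal accuracy. Whether tilted data reach that accuracy at equal cost is not proved here, but the usual Parisi--Lepage estimate \cite{PL} is favorable. In that estimate the variance is carried by an $\eta_b$ running from $y$ to the current and by two pions running to the sink. The tilt does not shorten the $\eta_b$ line, and it shortens one pion line by at most $R$. The noise should thus grow by no more than about $e^{mR/2}$, which is $1.7$ at $R=1.5$ fm. Even with $\epsilon$ enlarged by this factor, the tilted bound in the first row of Table~\ref{tab:err} is below $0.023$. Lattice spacing and finite-volume effects still have to be measured, as for any three-point function.

\section{Conclusions}

Tilting the slice on which the $B$ meson is created gives the $B\to\pi$ form factors at complex $q^2$ without raising the pion momentum. Locality guarantees that the $B$ dominates, with a gap of at least 173 MeV at $60^\circ$ for a 1 GeV pion. A filter carries the method beyond the previously accessible half-plane.

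For the extrapolation to $q^2=0$, these data raise the error exponent from at most $0.423$ to at least $0.596$. At an accuracy of a few percent they more than halve the worst-case error. No change of parameterization or fitting procedure can achieve this from real data and the unitarity bound alone. A natural first numerical test is $D\to\pi l\nu$, where an extrapolation from tilted data can be checked against a direct calculation at $q^2=0$.

\begin{thebibliography}{99}
\bibitem{Gray} A.~Gray, \emph{Unquenched lattice gauge theory calculations for semileptonic $B$, $D$ decays}, hep-ph/0407229.
\bibitem{BK} D.~Becirevic and A.~B.~Kaidalov, Phys.\ Lett.\ B \textbf{478} (2000) 417.
\bibitem{FL} K.~M.~Foley and G.~P.~Lepage, Nucl.\ Phys.\ Proc.\ Suppl.\ \textbf{119} (2003) 635.
\bibitem{BGL} C.~G.~Boyd, B.~Grinstein and R.~F.~Lebed, Phys.\ Rev.\ Lett.\ \textbf{74} (1995) 4603.
\bibitem{BCL} C.~Bourrely, I.~Caprini and L.~Lellouch, Phys.\ Rev.\ D \textbf{79} (2009) 013008.
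\bibitem{DM} L.~Lellouch, Nucl.\ Phys.\ B \textbf{479} (1996) 353; M.~Di Carlo \emph{et al.}, Phys.\ Rev.\ D \textbf{104} (2021) 054502.
\bibitem{FJT} J.~M.~Flynn, A.~J\"uttner and J.~T.~Tsang, arXiv:2303.11285.
\bibitem{FLAG} Y.~Aoki \emph{et al.}, \emph{FLAG Review 2024}, arXiv:2411.04268.
\bibitem{MILC15} J.~A.~Bailey \emph{et al.}, Phys.\ Rev.\ D \textbf{92} (2015) 014024.
\bibitem{MILC26} N.~Cassar \emph{et al.}, arXiv:2603.23702.
\bibitem{HK} M.~T.~Hansen and G.~Kanwar, \emph{Complex-momentum form factors from lattice QCD}, arXiv:2610.03553.
\bibitem{JLS} X.~Ji, Y.~Liu and Y.~Su, arXiv:2601.12189.
\bibitem{JLD} R.~Jost and H.~Lehmann, Nuovo Cim.\ \textbf{5} (1957) 1598; F.~J.~Dyson, Phys.\ Rev.\ \textbf{110} (1958) 1460; H.~Lehmann, Nuovo Cim.\ \textbf{10} (1958) 579. For tempered distributions see V.~S.~Vladimirov, \emph{Methods of the Theory of Functions of Many Complex Variables} (MIT Press, 1966).
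\bibitem{BBS} O.~B\"ar, A.~Broll and R.~Sommer, Eur.\ Phys.\ J.\ C \textbf{83} (2023) 757.
\bibitem{cont} L.~Demanet and A.~Townsend, Found.\ Comput.\ Math.\ \textbf{19} (2019) 297; L.~N.~Trefethen, BIT Numer.\ Math.\ \textbf{60} (2020) 901; Y.~Grabovsky and N.~Hovsepyan, arXiv:1812.05715.
\bibitem{PL} G.~Parisi, Phys.\ Rept.\ \textbf{103} (1984) 203; G.~P.~Lepage, \emph{The analysis of algorithms for lattice field theory}, TASI lectures (1989).
\end{thebibliography}

\end{document}
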